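# Planar Graphs Have at Most $2.73^n$ Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many cycles can a planar graph on $n$ vertices have? In 2007 Buchin, Knauer, Kriegel, Schulz and Seidel showed that the exponential growth rate of this maximum lies between $2.4262$ and $2.8927$. We prove that every planar graph on $n$ vertices has at most $2.73^n$ cycles, and at most $2.73^n/5$ paths between any two given vertices. We weight each path according to its turns. A Pfaffian bounds the sum of the weights, and a branching argument run from both ends of the path bounds the sum of their reciprocals. The exact growth rate remains open.

## 1 Introduction

Upper bounds on the number of subgraphs of a given kind in a planar graph control the running time of listing algorithms. They are also a common ingredient in counting crossing-free graphs on point sets [11]. Examples are the bounds of $O(5.2852^n)$ for spanning trees [4], $6^{n/4}$ for perfect matchings [3], and $30^{n/4}$ for Hamiltonian cycles [3]. All three rely on determinants.

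Cycles of arbitrary length are harder to handle, since a cycle also has to choose which vertices to omit. This paper concerns the following question.

> **Number of Planar Cycles**
> Given: An integer $n$.
> Question: What is the largest number $C(n)$ of cycles in a simple planar graph on $n$ vertices?

We show that $C(n)\le 2.73^n$. We deduce this from a bound of $2.73^n/5$ on the number of paths between two vertices, which need not lie on a common face.

The earlier results are as follows. Alt, Fuchs and Kriegel [1] gave an upper bound with base $3.37$. Buchin, Knauer, Kriegel, Schulz and Seidel [3] constructed graphs with $\Omega(2.4262^n)$ cycles and proved $C(n)=O(2.8927^n)$. They bound short cycles by counting the choices made along a path, and long cycles by fixing the vertex set and applying their bound for Hamiltonian cycles. Biswas, Durocher, Mondal and Nishat [2] later gave a bound of $2.2134^n$ for Hamiltonian cycles. Substituting it into the argument of [3] lowers the base only to about $2.86$. We know of no better bound on $C(n)$. Our result reduces the gap between the bases in [3] by about a third, but does not close it.

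The proof treats all lengths at once and has two parts. The first is a branching argument. Bounding the leaves of a backtracking tree through the number of choices met on the way to a leaf is used in [3], and for induced paths by Telle and Villanger [12], who call this number the branch depth. We weight the choices and search from both ends of the path. The two searches compete for the edges at each vertex, which turns a global budget of choices into an essentially local one.

The second part is a Pfaffian whose terms are systems of vertex-disjoint paths and cycles, with an arbitrary weight for each omitted vertex. Expansions of this kind are known for Wilson fermions on the square lattice; see Gattringer [7] and Wolff [13]. The use of turning angles to control the signs goes back to Kac and Ward [9]. We prove a version for arbitrary triangulations and estimate it by Hadamard's inequality, as was done for Kasteleyn matrices in [3, 11]. This Pfaffian gives too little weight to sharp turns. We make the branching favour sharp turns by exactly the same factor, so the two biases cancel in the Cauchy–Schwarz inequality.

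Section 2 fixes notation. Section 3 gives the branching bound and Section 4 the Pfaffian bound. Section 5 combines them, and we finish with some open questions.

## 2 Definitions

Graphs are simple, and paths and cycles do not repeat vertices. The degree of $v$ is $d(v)$. A *triangulation* is a maximal plane graph on $n\ge4$ vertices. In a triangulation all degrees are at least $3$, the degrees sum to $6n-12$, and neighbors of $v$ that are consecutive in the cyclic order around $v$ are adjacent.

Throughout Sections 2–4, $G=(V,E)$ is a triangulation with two distinct vertices $s$ and $t$. We choose a face incident with $t$ as the outer face and draw $G$ with straight edges, which is possible by Fáry's theorem [6]. After a rotation we may assume that all vertices have different heights and that $t$ is the highest. For an edge $uv$, let $\theta(u,v)\in(0,2\pi)$ be the direction from $u$ to $v$, measured counterclockwise from the positive horizontal direction.

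Let $\mathcal P$ be the set of paths from $s$ to $t$. The *inner vertices* of such a path are its vertices other than $s$ and $t$. We write $v\notin P$ when $v$ is not a vertex of $P$.

Let $u,u'$ be distinct neighbors of $v$, with $u'$ lying $j$ places after $u$ in the cyclic order around $v$. The *weight of the turn* $u,v,u'$ is
$$w_v(u,u')=\sin\frac{\pi j}{d(v)}.$$
It is positive and symmetric in $u,u'$. The *weight* $w(Q)$ of a path or cycle $Q$ is the product of the weights of its turns. A path has one turn at each inner vertex, and a cycle has one at each vertex.

We fix $x=1.37$. For $d\ge3$ and $1\le j,k\le d-1$, put
$$c_d(j)=\frac1{\sin(\pi j/d)},\qquad S_d(k)=\sum_{j=1}^k c_d(j),$$
$$F_d=\max_{1\le k,k'\le d-1}\ \frac{S_d(k)\,S_d(k')}{x^{\max\{0,\,k+k'-d\}}}.$$
The function $c_d$ is convex and satisfies $c_d(j)=c_d(d-j)$. Finally, for $P\in\mathcal P$ define
$$\mu(P)=w(P)\prod_{v\text{ inner in }P}F_{d(v)}^{1/2}\ \prod_{v\notin P}x^{(d(v)-2)/2}.$$

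## 3 Branching from both ends of a path

This section proves the first of our two inequalities.

**Theorem 1.** $\displaystyle\sum_{P\in\mathcal P}\frac1{\mu(P)}\le\sqrt{d(s)d(t)}$.

Let $P=(v_0,\dots,v_\ell)$ with $v_0=s$ and $v_\ell=t$, and let $0<i<\ell$. We define two sets of neighbors of $v_i$.

- The set $A_i$ of *forward choices* consists of those in the component of $G-\{v_0,\dots,v_i\}$ containing $t$.
- The set $B_i$ of *backward choices* consists of those in the component of $G-\{v_i,\dots,v_\ell\}$ containing $s$.

We have $v_{i+1}\in A_i\setminus B_i$ and $v_{i-1}\in B_i\setminus A_i$, so both sets have between $1$ and $d(v_i)-1$ elements. Two lemmas describe these sets.

**Lemma 1.** *For $0<i<\ell$,*
$$\sum_{u\in A_i}\frac1{w_{v_i}(v_{i-1},u)}\le S_{d(v_i)}(|A_i|)
\quad\text{and}\quad
\sum_{u\in B_i}\frac1{w_{v_i}(v_{i+1},u)}\le S_{d(v_i)}(|B_i|).$$

*Proof.* We prove the first inequality; the second is symmetric. We claim that $A_i$ is an interval in the cyclic order around $v_i$. Let $R$ be the component of $G-\{v_0,\dots,v_i\}$ containing $t$.

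Suppose that $a$ and $a'$ belong to different maximal intervals of $A_i$. Let $b$ and $b'$ be the first neighbors of $v_i$ outside $A_i$ that follow $a$ and $a'$, respectively. Then $a,b,a',b'$ are distinct and occur in this cyclic order. The vertex $b$ is adjacent to its predecessor in the order. That predecessor lies in $R$, while $b$ does not. Hence $b\in\{v_0,\dots,v_{i-1}\}$, and the same holds for $b'$.

The part of $P$ between $b$ and $b'$, together with the edges $bv_i$ and $v_ib'$, is a cycle disjoint from $R$. The edges $v_ia$ and $v_ia'$ leave this cycle on opposite sides. Thus the cycle separates $a$ from $a'$, contradicting the connectivity of $R$. This proves the claim.

Write $d=d(v_i)$ and $k=|A_i|$. Since $v_{i-1}\notin A_i$, the sum in question equals
$$c_d(j)+c_d(j+1)+\dots+c_d(j+k-1)$$
for some $1\le j\le d-k$. This expression is convex in $j$, and equals $S_d(k)$ at both $j=1$ and $j=d-k$. $\square$

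**Lemma 2.** $\displaystyle\sum_{0<i<\ell}|A_i\cap B_i|\le\sum_{v\notin P}(d(v)-2)$.

*Proof.* A vertex $v_j$ of $P$ can belong to $A_i$ only if $j>i$, and to $B_i$ only if $j<i$. So the left side counts edges $v_iu$ with $u\notin P$ and $u\in A_i\cap B_i$. Call these edges *shared*.

Let $U$ be the vertex set of a component of $G-V(P)$, and let $e(U)$ be the number of edges between $U$ and $P$. Since $G[U]$ is connected,
$$e(U)\le\sum_{u\in U}d(u)-2(|U|-1).$$
If an edge from $v_i$ to $U$ is shared, then $U$ has a neighbor on $P$ after $v_i$ and a neighbor on $P$ before $v_i$. In that case the first and last neighbors of $U$ on $P$ are distinct, and no edge joining either of them to $U$ is shared. The number of shared edges at $U$ is therefore zero or at most $e(U)-2$. In both cases it is at most $\sum_{u\in U}(d(u)-2)$. Summing over $U$ proves the lemma. $\square$

*Proof of Theorem 1.* We grow a random path from $v_0=s$. The vertex $v_1$ is a uniformly random neighbor of $s$. Given $v_0,\dots,v_i$ with $i\ge1$, we stop if $v_i=t$. Otherwise we form $A_i$, which depends only on $v_0,\dots,v_i$. If it is empty we stop, and if not we choose $v_{i+1}=u\in A_i$ with probability proportional to $1/w_{v_i}(v_{i-1},u)$.

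Let $p(P)$ be the probability that the outcome is $P$. Let $q(P)$ be the corresponding probability for the process that starts at $t$ and uses backward choices. Then $\sum_Pp(P)\le1$ and $\sum_Pq(P)\le1$. Lemma 1 gives
$$p(P)q(P)\ \ge\ \frac1{d(s)d(t)\,w(P)^2}\prod_{0<i<\ell}\frac1{S_{d(v_i)}(|A_i|)\,S_{d(v_i)}(|B_i|)}.$$
Since $|A_i|+|B_i|-d(v_i)\le|A_i\cap B_i|$, the definition of $F_d$ gives
$$S_{d(v_i)}(|A_i|)\,S_{d(v_i)}(|B_i|)\le F_{d(v_i)}\,x^{|A_i\cap B_i|}.$$
Together with Lemma 2, this shows that
$$p(P)q(P)\ge\frac1{d(s)d(t)\,\mu(P)^2}.$$
Hence
$$\sum_P\frac1{\mu(P)}\le\sqrt{d(s)d(t)}\,\sum_P\sqrt{p(P)q(P)}\le\sqrt{d(s)d(t)},$$
where the last step is the Cauchy–Schwarz inequality. $\square$

## 4 A Pfaffian for weighted paths

We now bound the sum of the weights themselves. We begin with the topological fact that will make all terms of the Pfaffian nonnegative.

Let $\rho$ be the open horizontal ray going right from $s$. It contains no vertex and meets no edge incident with $s$. Put $\sigma(uv)=-1$ if the edge $uv$ crosses $\rho$, and $\sigma(uv)=1$ otherwise. For a path or cycle $Q$, let $\sigma(Q)$ be the product of these signs over its edges.

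If $Q$ visits $v_0,v_1,\dots$ in order, write $\alpha_i=\theta(v_i,v_{i+1})$, with cyclic indices when $Q$ is a cycle. At each turn of $Q$ write
$$\alpha_{i+1}-\alpha_i=\tau_i+2\pi m_i,\qquad -\pi<\tau_i<\pi,\quad m_i\in\mathbb Z.$$
Thus $\tau_i$ is the geometric turning angle at $v_{i+1}$. Let $m(Q)=\sum_i m_i$.

**Lemma 3.** *If $P\in\mathcal P$, then $(-1)^{m(P)}=\sigma(P)$. If $C$ is a cycle vertex-disjoint from some $P\in\mathcal P$, then $m(C)$ is odd and $\sigma(C)=1$.*

*Proof.* Along a cycle $C$ the differences $\alpha_{i+1}-\alpha_i$ sum to zero. The turning angles of a simple closed polygon sum to $\pm2\pi$ [8], so $m(C)=\mp1$. The vertex $t$ is higher than all of $C$ and hence lies outside $C$. Since $P$ joins $s$ to $t$ without meeting $C$, the vertex $s$ also lies outside $C$. Thus $C$ crosses $\rho$ an even number of times.

For $P=(v_0,\dots,v_\ell)$ we use Hopf's secant argument [8]. Round off the corners of $P$ slightly to obtain a simple regular $C^1$ arc $\gamma:[0,1]\to\mathbb R^2$ from $s$ to $t$. This can be done without changing the crossings with $\rho$, and so that $t$ remains the unique highest point.

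On the triangle $0\le a\le b\le1$, consider the direction of $\gamma(b)-\gamma(a)$, interpreted as the tangent direction when $a=b$. This is a continuous map to the circle, so it has a continuous real argument. The change of the argument along the diagonal is $\sum_i\tau_i$. It equals the sum of the changes along the other two sides.

Let $\psi\in(0,\pi)$ be the direction of $t-s$. Along the side $a=0$ we follow the direction of $\gamma(b)-s$. Its argument changes by $\psi-\alpha_0+2\pi r$, where $r$ is the signed number of crossings of $\rho$. Along the side $b=1$ we follow the direction of $t-\gamma(a)$. This direction stays in $(0,\pi)$, so its argument changes by $\alpha_{\ell-1}-\psi$. Consequently
$$\sum_i\tau_i=\alpha_{\ell-1}-\alpha_0+2\pi r.$$
Since also $\sum_i(\tau_i+2\pi m_i)=\alpha_{\ell-1}-\alpha_0$, we get $m(P)=-r$. Finally, $(-1)^r=\sigma(P)$. $\square$

Fix numbers $a_v\ge0$ for $v\in V'=V\setminus\{s,t\}$. Consider a real vector space of dimension $2n-2$ with orthonormal basis
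$$\mathbf e_t,\ \mathbf e_s,\quad\text{followed by the pairs }\mathbf e_v,\mathbf f_v\ \ (v\in V').$$
Write $\Omega_v=\mathbf e_v\wedge\mathbf f_v$ and $\Omega=\mathbf e_t\wedge\mathbf e_s\wedge\bigwedge_{v\in V'}\Omega_v$.

For $v\in V'$ of degree $d$, list its neighbors as $u_0,\dots,u_{d-1}$ in increasing order of $\theta(v,u_j)$, and set
$$\eta(v,u_j)=\cos\frac{\pi j}{d}\,\mathbf e_v+\sin\frac{\pi j}{d}\,\mathbf f_v.$$
For distinct neighbors $u,u'$ of $v$ we then have
$$\eta(v,u)\wedge\eta(v,u')=\operatorname{sgn}\bigl(\theta(v,u')-\theta(v,u)\bigr)\,w_v(u,u')\,\Omega_v.\tag{1}$$
For $v\in\{s,t\}$, set $\eta(v,u)=\mathbf e_v$ for every neighbor $u$. All the vectors $\eta(v,u)$ have length one.

For an edge $uv$ whose higher end is $u$, put $\omega_{uv}=\omega_{vu}=\sigma(uv)\,\eta(u,v)\wedge\eta(v,u)$. Define
$$\omega=\sum_{uv\in E}\omega_{uv}+\sum_{v\in V'}a_v\Omega_v.$$
Let $M$ be the skew-symmetric matrix of this 2-vector in the chosen basis. We use the standard identities
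$$\frac{\omega^{\wedge(n-1)}}{(n-1)!}=\operatorname{Pf}(M)\,\Omega,\qquad\operatorname{Pf}(M)^2=\det M.$$

**Lemma 4.** *We have*
$$\operatorname{Pf}(M)=\sum_H\ \prod_{Q\text{ component of }H}w(Q)\ \prod_{v\notin H}a_v,$$
*where $H$ ranges over the subgraphs consisting of one path in $\mathcal P$ and any number of cycles, all pairwise vertex-disjoint.*

*Proof.* Each summand of $\omega$ is a wedge product of two vectors. The summands therefore commute and square to zero. Hence $\omega^{\wedge(n-1)}/(n-1)!$ is the sum of all products of $n-1$ distinct summands.

Such a product vanishes unless it contains exactly one vector belonging to $s$, exactly one belonging to $t$, and exactly two belonging to each $v\in V'$. So the selected edges have degree one at $s$ and $t$, and degree zero or two elsewhere. The summand $a_v\Omega_v$ is selected precisely at the vertices of degree zero. These selections correspond bijectively to the subgraphs $H$ in the statement. It remains to evaluate the product over each component $Q$ of $H$.

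Traverse $Q$ as $v_0,v_1,\dots$, starting at $s$ if $Q$ is the path. Let $\varepsilon_i=1$ if the edge from $v_i$ to $v_{i+1}$ goes down, and $\varepsilon_i=-1$ if it goes up. Then
$$\omega_{v_iv_{i+1}}=\sigma(v_iv_{i+1})\,\varepsilon_i\ \eta(v_i,v_{i+1})\wedge\eta(v_{i+1},v_i),$$
and $\theta(v_{i+1},v_i)=\alpha_i-\pi\varepsilon_i$.

At a turn of $Q$, the number
$$\theta(v_{i+1},v_{i+2})-\theta(v_{i+1},v_i)=\alpha_{i+1}-\alpha_i+\pi\varepsilon_i$$
lies in $(-2\pi,2\pi)$. It therefore has the same sign as
$$\sin\frac{\alpha_{i+1}-\alpha_i+\pi\varepsilon_i}{2}
=\varepsilon_i\cos\frac{\alpha_{i+1}-\alpha_i}{2}
=\varepsilon_i(-1)^{m_i}\cos\frac{\tau_i}{2}.$$
As $\cos(\tau_i/2)>0$, equation (1) gives
$$\varepsilon_i\ \eta(v_{i+1},v_i)\wedge\eta(v_{i+1},v_{i+2})=(-1)^{m_i}\,w_{v_{i+1}}(v_i,v_{i+2})\,\Omega_{v_{i+1}}.\tag{2}$$

Suppose that $Q$ is a cycle. Multiply its edge summands in order, and move the first vector $\eta(v_0,v_1)$ to the end. This changes the sign, and the vectors now pair up as in (2). The product is
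$$-\sigma(Q)(-1)^{m(Q)}\,w(Q)\bigwedge_{v\in Q}\Omega_v.$$

Suppose instead that $Q$ is the path. The vectors at its inner vertices pair up as in (2). Its last edge goes up to $t$, so the one unused sign $\varepsilon_i$ is $-1$. Using this sign to interchange $\mathbf e_s$ and $\mathbf e_t$, we obtain
$$\sigma(Q)(-1)^{m(Q)}\,w(Q)\ \mathbf e_t\wedge\mathbf e_s\wedge\bigwedge_{v\text{ inner in }Q}\Omega_v.$$

By Lemma 3, the coefficient is $+w(Q)$ in both cases. $\square$

**Theorem 2.** *For all nonnegative numbers $a_v$, $v\in V'$,*
$$\sum_{P\in\mathcal P}w(P)\prod_{v\notin P}a_v\ \le\ \bigl(d(s)d(t)\bigr)^{1/4}\prod_{v\in V'}\Bigl(a_v^2+\frac{d(v)}2\Bigr)^{1/2}.$$

*Proof.* All terms in Lemma 4 are nonnegative, so the left side is at most $\operatorname{Pf}(M)=\sqrt{\det M}$.

Partition $M$ into blocks indexed by vertices. For an edge $uv$, the block in position $(u,v)$ is, up to sign, the outer product of two unit vectors. The squares of its entries sum to one. The diagonal block of $v\in V'$ has entries $0,a_v,-a_v,0$, and all other blocks are zero.

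The rows of $s$ and $t$ thus have lengths $\sqrt{d(s)}$ and $\sqrt{d(t)}$. The squared lengths of the two rows of $v\in V'$ sum to $2a_v^2+d(v)$, so the product of their lengths is at most $a_v^2+d(v)/2$. By Hadamard's inequality, $\det M$ is at most the product of all row lengths. $\square$

## 5 The number of cycles in a planar graph

We now combine Theorems 1 and 2. The result will be a product with one factor per vertex, which the next lemma bounds by an exponential function of the degree.

**Lemma 5.** *For every $d\ge3$, both $T_d=x^{d-2}+\frac d2F_d$ and $d^{3/2}$ are at most $55.5\cdot1.73^{\,d-6}$.*

*Proof.* The claim for $d^{3/2}$ holds at $d=3$ and follows by induction, since $(4/3)^{3/2}<1.73$.

For $T_d$ with $d\le8$ we use the table below. The last column is rounded down and the other values are rounded up. The bound on $F_d$ is obtained by inserting the listed values of $S_d$ into its definition.

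| $d$ | $S_d(1),\dots,S_d(d-1)$ | maximizing $(k,k')$ | $F_d\le$ | $T_d\le$ | $55.5\cdot1.73^{d-6}\ge$ |
|---|---|---|---|---|---|
| 3 | 1.155, 2.310 | (2,2) | 3.90 | 7.22 | 10.71 |
| 4 | 1.415, 2.415, 3.829 | (3,3) | 7.82 | 17.52 | 18.54 |
| 5 | 1.702, 2.753, 3.805, 5.506 | (4,4) | 11.80 | 32.072 | 32.080 |
| 6 | 2.000, 3.155, 4.155, 5.310, 7.310 | (3,3) | 17.27 | 55.34 | 55.50 |
| 7 | 2.305, 3.584, 4.610, 5.636, 6.915, 9.220 | (3,4) | 25.99 | 95.80 | 96.01 |
| 8 | 2.614, 4.028, 5.110, 6.110, 7.193, 8.607, 11.220 | (4,4) | 37.34 | 155.98 | 166.10 |

Now let $d\ge9$. Write $c_j=c_d(j)$ and $S=S_d(d-1)$. We first show that
$$S_d(k+1)\le x\,S_d(k)\qquad\text{for }2\le k\le d-2.\tag{3}$$
If $k\le d-3$, then $c_{k+1}\le c_2$. Also $c_1=2\cos(\pi/d)\,c_2\ge1.8\,c_2$, so $S_d(k)\ge2.8\,c_2$. Hence $c_{k+1}\le0.37\,S_d(k)$.

If $k=d-2$, then $c_{k+1}=c_1$. Since $c_j\ge c_1/j$, we have
$$S_d(d-2)\ge c_1+2(c_2+c_3+c_4)>3c_1.$$
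This proves (3), and also shows that $S>4c_1$.

It follows that the maximum defining $F_d$ is attained with $k+k'=d$. Indeed, if the sum is smaller we may increase $k$. If it is larger we may decrease the larger index, by (3).

For $2\le k\le d-2$ we have $S_d(k)+S_d(d-k)=S+c_k\le S+c_2$. For $k\in\{1,d-1\}$ we have $S_d(k)S_d(d-k)=c_1S\le S^2/4$. Therefore
$$F_d\le(S+c_2)^2/4.$$

By convexity,
$$S\le\int_{1/2}^{d-1/2}\frac{dz}{\sin(\pi z/d)}=\frac{2d}\pi\ln\cot\frac\pi{4d}\le\frac{2d}\pi\ln\frac{4d}\pi.$$
Thus
$$\frac{S+c_2}{d^2}\le\frac2{\pi d}\ln\frac{4d}\pi+\frac1{d^2\sin(2\pi/d)}.$$
Both terms on the right decrease for $d\ge9$, and their sum at $d=9$ is less than $0.192$. We conclude that
$$T_d\le1.37^{\,d-2}+0.004608\,d^5.$$
At $d=9$ the right side is less than $282$, whereas $55.5\cdot1.73^3>287$. Increasing $d$ by one multiplies each term on the right by less than $1.73$, because $(10/9)^5<1.7$. $\square$

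**Theorem 3.** *In a planar graph on $n$ vertices, any two distinct vertices are joined by at most $2.73^n/5$ paths.*

*Proof.* For $n=2$ and $n=3$ there are at most one and two paths, respectively, and the bound holds. For $n\ge4$, adding edges destroys no path. We may therefore assume that the graph is a triangulation, drawn as in Section 2, and that the two vertices are $s$ and $t$.

Apply Theorem 2 with $a_v=x^{(d(v)-2)/2}F_{d(v)}^{-1/2}$, and multiply both sides by $\prod_{v\in V'}F_{d(v)}^{1/2}$. This gives
$$\sum_{P\in\mathcal P}\mu(P)\le\bigl(d(s)d(t)\bigr)^{1/4}\prod_{v\in V'}T_{d(v)}^{1/2}.$$
By the Cauchy–Schwarz inequality and Theorem 1,
$$|\mathcal P|^4\le\Bigl(\sum_P\mu(P)\Bigr)^2\Bigl(\sum_P\frac1{\mu(P)}\Bigr)^2\le d(s)^{3/2}\,d(t)^{3/2}\prod_{v\in V'}T_{d(v)}.$$
Lemma 5 and the identity $\sum_v(d(v)-6)=-12$ now yield
$$|\mathcal P|^4\le55.5^{\,n}\cdot1.73^{-12}.$$
The theorem follows, since $55.5<2.73^4$ and $1.73^3>5$. $\square$

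**Theorem 4.** *Every planar graph on $n$ vertices has at most $2.73^n$ cycles.*

*Proof.* We use induction on $n$, the cases $n\le2$ being trivial. Let $v$ be a vertex of degree at most five. The cycles through an edge $vu$ correspond to distinct paths from $v$ to $u$, so by Theorem 3 there are at most $2.73^n/5$ of them. Every cycle through $v$ uses two edges at $v$. Hence at most $2.73^n/2$ cycles contain $v$.

By induction, at most $2.73^{n-1}$ cycles avoid $v$. Since $1/2+1/2.73<1$, the total is at most $2.73^n$. $\square$

## Conclusion

Together with the construction in [3], Theorem 4 shows that
$$2.4262\le\liminf_{n\to\infty}C(n)^{1/n}\le\limsup_{n\to\infty}C(n)^{1/n}\le2.73.$$
Theorem 3 also bounds the total number of paths in a planar graph by $O(n^2\,2.73^n)$. The algorithms of Read and Tarjan [10] therefore list all cycles or all paths of a planar graph in time $2.73^n n^{O(1)}$.

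By duality, a 3-connected cubic planar graph on $N$ vertices has at most $2.73^{N/2+2}=O(1.653^N)$ partitions into two connected parts. Counting such partitions is studied in [5] in connection with redistricting.

What is the true growth rate of $C(n)$, and is it attained by large pieces of the triangular lattice? Adjusting our constants cannot answer this, because vertices of degree six alone force a base of at least $(3S_6(3)^2)^{1/4}>2.68$ in our estimate. Can a similar pair of weighted bounds improve the bound $2.2134^n$ for Hamiltonian cycles? The present argument does not.
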